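\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Tigers on Fano hypersurfaces]
{Tigers on quasi smooth Fano hypersurfaces\\
in weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A {\it tiger} on a Fano variety $X$ is an effective $\q$-divisor
$\Delta\equiv -K_X$ for which $(X,\Delta)$ fails to be klt \cite{keel-mc}.
Fano varieties with no tiger are also called {\it exceptional}.
They play a basic role in the theory of complements, and those with
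quotient singularities carry K\"ahler--Einstein metrics \cite{dk}.

Johnson and Koll\'ar \cite{jk1} listed the anticanonically embedded
quasi smooth surfaces in weighted projective 3-spaces and decided the
existence of tigers for all but four of the families.
The question for surfaces, of any index, was settled case by case in
\cite{araujo, cps, zoo}. For K\"ahler--Einstein metrics on these surfaces
see also \cite{cps2, numcl}.
In higher dimensions the only general criterion that we know for the
absence of tigers is the inequality $d\le a_0a_1$ of \cite{jk1, jk2},
between the degree and the two smallest weights, and its close variants.
It applies to 1605 of the 4442 sporadic families of threefolds \cite{jk2}.
Particular hypersurfaces are treated in \cite{totaro, elw}.
Sano and Tasin \cite{st} prove that many hypersurfaces whose weights all
divide the degree have $\alpha$-invariant at least 1, which still allows
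log canonical tigers.

This paper answers the question for anticanonically embedded
quasi smooth hypersurfaces of every dimension $n\geq 2$. There is a tiger
exactly when $a_0=1$, or $a_0=2$ and the equation can be written as
$x_0x_{n+1}^2+F(x_0,\dots,x_n)$. The proof uses no list of weights and
no computer. It works for any Fano index $I$, except in the range
$I<a_0<\frac32I$, which is empty for $I\leq 2$. In that range we get
only a necessary condition. Along the way we prove a sharp lower bound for
log canonical thresholds on an arbitrary quasi smooth hypersurface,
and we answer \cite[Question 1.3]{st}.

\begin{defn}\label{setup}
We work over $\C$. Throughout, $n\geq 2$ and
$$
X=(f=0)\subset \p=\p(a_0,\dots,a_{n+1}),\qquad a_0\le\dots\le a_{n+1},
$$
is a hypersurface whose degree $d$ is not one of the weights.
We assume that $X$ is {\it quasi smooth}: the cone
$V=(f=0)\subset\A^{n+2}$ is smooth outside the origin.
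We also assume that $X$ is {\it well formed}: any $n+1$ of the weights are
relatively prime, and the singular locus of $\p$ meets $X$ in codimension
at least 2. Then $-K_X\sim\OO_X(I)$, where
$$
I=a_0+\dots+a_{n+1}-d
$$
is the {\it index}. Thus $X$ is Fano if $I>0$, and it is
{\it anticanonically embedded} if $I=1$. Note that
$$
I<a_0\quad\mbox{implies}\quad d>a_1+\dots+a_{n+1}.
\eqno{(\ref{setup}.1)}
$$

A {\it change of coordinates} is a graded automorphism of
$\C[x_0,\dots,x_{n+1}]$. The {\it vertex} $P_j$ is the point where only
$x_j$ is nonzero. For $P\in X$, let $r(P)$ be the least weight of a
coordinate that does not vanish at $P$. It is independent of the choice
of coordinates.

The {\it chart} $U_j=V\cap(x_j=1)\subset \A^{n+1}$ is smooth, and the map
$U_j\to U_j/\mu_{a_j}=X\setminus(x_j=0)$ is \'etale in codimension 1.
Multiplicities and local coordinates always refer to the charts.
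If $P_j\in X$, the {\it linear part} of $f$ at $P_j$ is the sum of its
terms of the form $x_j^ex_i$ with $i\neq j$. It is nonzero by
quasi smoothness. If $I<a_0$, then $e\geq 2$ in each of these terms,
by (\ref{setup}.1).
\end{defn}

\begin{defn}
Let $A(v)$ be the log discrepancy of a divisorial valuation $v$,
extended linearly to positive multiples of $v$.
We call $v$ a {\it non-klt place} of an effective $\q$-divisor $\Delta$
if $v(\Delta)\geq A(v)$. The union of the centers of such $v$ is the
{\it non-klt locus}, and $\Delta$ is {\it klt} at the remaining points.
For $X$ Fano, $\alpha(X)$ is the supremum of those $c$ for which
$c\Delta$ is klt for all effective $\Delta\equiv -K_X$.

A {\it hyperplane tiger} is a tiger which, in suitable coordinates,
equals $\frac{I}{a_i}(x_i=0)$ for some $i$.
\end{defn}

Here is our main result.

\begin{thm}\label{main.thm}
Let $X\subset\p(a_0,\dots,a_{n+1})$ be a well formed quasi smooth Fano
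hypersurface of index $I$ and dimension $n\geq 2$. The existence of tigers
is governed by the smallest weight as follows.
$$
\begin{array}{ccl}
\mbox{smallest weight}&\quad&\mbox{$X$ has a tiger}\\[1ex]
a_0\le I && \mbox{always}\\[.5ex]
\tfrac32I\le a_0<2I && \mbox{iff it has a hyperplane tiger}\\[.5ex]
a_0=2I && \mbox{iff $f=x_0x_{n+1}^2+F(x_0,\dots,x_n)$}\\
 && \mbox{in suitable coordinates}\\[.5ex]
a_0>2I && \mbox{never}
\end{array}
$$
In the third case $\frac12(x_0=0)$ is the only tiger.
The table covers all hypersurfaces of index $1$ or $2$.
\end{thm}

\begin{rem}
Let $I=1$, $a_0=2$ and $f=x_0x_{n+1}^2+F$. Then $F(0,x_1,\dots,x_n)$ has an
isolated singularity and degree $2(a_1+\dots+a_n)$. So $X$ belongs to one
of the series
$$
X_{2k\sum b_i}\subset \p\bigl(2,kb_1,\dots,kb_n,k\textstyle\sum b_i-1\bigr),
\qquad k\mbox{ odd},
$$
of \cite{jk1, jk2}. Outside these series, and in particular for the
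sporadic surfaces and threefolds, there is a tiger iff $a_0=1$.

In contrast with the surfaces of \cite{jk1}, the answer may depend on
the equation. For small $t$ the threefold
$$
x_0x_4^2+x_0^{10}+x_1^{10}+x_2^5x_3+x_3^4+t\,x_2^2x_3x_4=0
\quad\mbox{in}\quad \p(2,2,3,5,9)
$$
is quasi smooth of index 1, and it has a tiger only for $t=0$.

One would like to extend the second line of the table to
$I<a_0<\frac32I$. This is true for surfaces \cite{cps, zoo}.
We have not proved it in higher dimensions, where we only have the
restrictions of (\ref{vertex.cor}).
\end{rem}

\begin{say}[Tools and their sources]{\ }\label{tools}

Since $H^1(X,\OO_X)=0$, an effective $\q$-divisor $\Delta\equiv\OO_X(c)$
can be written as $\frac cm\dv(g)$, with $g$ weighted homogeneous of
degree $m$. We use the following standard facts.
\begin{enumerate}
\item $\Delta$ is klt at a point iff its pull back to a chart is
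\cite[5.20]{kmbook}. This holds if its multiplicity there is less than 1.
\item If $v$ is centered at a smooth point with local coordinates
$y_1,\dots,y_n$, then $A(v)\geq\sum v(y_k)$. Equality holds iff $v$ is a
monomial valuation in these coordinates.
\item (Nadel vanishing, \cite[9.4.17]{laz}) Let $W$ be projective,
$\q$-factorial and klt, $\Gamma$ an effective $\q$-divisor, and $L$ a
Cartier divisor with $L-K_W-\Gamma$ ample. Then
$H^1(W,\J(\Gamma)\otimes\OO(L))=0$. Here $\J(\Gamma)$ is the ideal of
functions $\phi$ with $v(\phi)>v(\Gamma)-A(v)$ for all $v$.
\end{enumerate}

We first show that the non-klt locus is finite, and then study it by a
general projection. For smooth hypersurfaces in ordinary projective space
this plan is due to Pukhlikov, Cheltsov and Park \cite{pukh, chel, cp},
and the extremal case was analyzed in \cite{dfem}. Sano and Tasin \cite{st}
adapted it to certain weighted hypersurfaces. The last step of
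(\ref{proof.main}) uses a quadratic involution as in \cite{cpr}, in the way
that the Geiser involution is used for cubic surfaces in \cite{cpw}.

Our first estimate comes from a variant of Pukhlikov's cone construction.
The weaker bound $m$ in place of $m/a_0$ is what
\cite[Question 1.3]{st} asks for.
\end{say}

\begin{prop}\label{mult.prop}
Let $g$ be weighted homogeneous of degree $m$ and not identically zero on
$X$. Then $\dv(g)$ has multiplicity at most $m/a_0$ at all but finitely
many points of $X$. Hence, if $\Delta\equiv\OO_X(c)$ is effective and
$c<a_0$, its non-klt locus is finite.
\end{prop}

Proof. Suppose that the multiplicity is at least $k$ at all points of an
irreducible curve $C\subset X$. We must show that $ka_0\le m$.

Choose an irreducible curve in $\p^{n+1}$ which maps onto $C$ under
$x_i=z_i^{a_i}$. Let $S\subset\p^{n+2}$ be the cone over it, with
coordinates $(z:t)$ and vertex $(0:1)$. Pick $w\in V$ with $g(w)\neq0$,
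and set
$$
\Phi(z,t)=\bigl(z_0^{a_0}+w_0t^{a_0},\ \dots,\
z_{n+1}^{a_{n+1}}+w_{n+1}t^{a_{n+1}}\bigr).
$$
Then $f\circ\Phi$ and $g\circ\Phi$ are ordinary forms of degrees $d$ and
$m$. The first vanishes at the vertex, hence on an irreducible curve
$R\subset S$ through the vertex. Neither $t$ nor $g\circ\Phi$ vanishes at
the vertex, so neither is identically zero on $R$.

Take a point of the normalization of $R$ where $t$ has a zero of order
$e>0$, and a local parametrization $(z(s),t(s))$ there. Since $z(0)\neq 0$,
both $\Phi(z(s),t(s))$ and $\Phi(z(s),0)$ are arcs in the smooth variety
$V\setminus\{0\}$. They agree modulo $s^{a_0e}$. At every point of the
second arc $g|_V$ has multiplicity at least $k$. By Taylor's formula,
$g$ vanishes on the first arc to order at least $ka_0e$.
Summing over the zeros of $t$ gives $m\deg R\geq ka_0\deg R$.
The last claim follows from (\ref{tools}.1). \qed

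\medskip

Next give the coordinates $y_1,\dots,y_n$ of $\A^n$ positive integral
weights $b_1,\dots,b_n$, and put $B=\sum b_k$. The {\it degree} of a
polynomial is the largest weighted degree of its monomials. This extends
linearly to $\q$-divisors.

\begin{prop}\label{affine.prop}
Let $\Gamma$ be an effective $\q$-divisor on $\A^n$ of degree at most
$\delta$. Let $Z\neq\emptyset$ be a union of zero dimensional connected
components of the subscheme defined by $\J(\Gamma)$.
\begin{enumerate}
\item $\OO_Z$ is spanned by the polynomials of degree at most $\delta-B$.
In particular, $\delta\geq B$.
\item Assume that $\delta=B$ and $0\in Z$. Then there are coordinates
$$
y'_k=y_k+(\mbox{terms of degree}<b_k),
$$
vanishing at $0$, such that the monomial valuation $v$ with $v(y'_k)=b_k$
is, up to scaling, the only non-klt place of $\Gamma$.
\end{enumerate}
\end{prop}

Proof. For (1) we may divide the weights by their greatest common divisor.
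Then $W=\p(1,b_1,\dots,b_n)$ is well formed, and $K_W\sim-(B+1)H$, where
$H=W\setminus\A^n$. Put $q=\lfloor\delta-B\rfloor$, choose $M>q$ with $MH$
Cartier, and let $\Gamma^+=\bar\Gamma+(M-q)H$, where $\bar\Gamma$ is the
closure of $\Gamma$. The divisor $MH-K_W-\Gamma^+$ is ample.
By (\ref{tools}.3) there is a section of $\OO(MH)$ with any prescribed
restriction to $Z$ which is zero on the other connected components of the
subscheme defined by $\J(\Gamma^+)$. It vanishes to order at least $M-q$
along $H$, so it is a polynomial of degree at most $q$.

For (2), take a non-klt place $v$ centered at $0$, scaled so that $A(v)=B$.
Among the coordinate systems of the stated form, choose one that maximizes
$\sum v(y'_k)$. This is possible by (\ref{tools}.2), since $v$ is discrete.
Let $\sigma$ be the minimum of the numbers $v(y'_i)/b_i$, attained at $i=k$.

Suppose that $\sigma<1$. For $M$ large and divisible, let $\Theta$ be $1/M$
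times the divisor of a general linear combination of the $(y'_i)^{M/b_i}$.
Then $\deg\Theta= 1$ and $v(\Theta)\geq\sigma$. For
$0<\epsilon'\ll\epsilon\ll1$ set
$$
\Gamma'=(1+\epsilon)\Gamma+(b_k-\epsilon B-\epsilon')\Theta .
$$
By Bertini's theorem $0$ is an isolated non-klt point of $\Gamma'$, and
$\deg\Gamma'-B<b_k$. By (1) there is a polynomial $\psi$ of degree $<b_k$
such that $y'_k-\psi\in\J(\Gamma')$ near $0$. Thus
$$
v(y'_k-\psi)>v(\Gamma')-B\geq
\sigma b_k+\epsilon B(1-\sigma)-\epsilon'\sigma>v(y'_k),
$$
contrary to the choice of coordinates.

So $\sigma\geq1$, and by (\ref{tools}.2) $v$ is monomial with weights $b_k$.
Since $v(\Gamma)\geq B\geq\deg\Gamma$, the divisor $\Gamma$ is weighted
homogeneous in the $y'_k$. Its non-klt locus is therefore a cone, hence
just the point $0$. The weighted blow up of $0$ is covered by the finite
quotients of the products $\A^1\times(y'_k=1)$. On these, the strict
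transform of $\Gamma$ is the pull back of a klt divisor on the second
factor. So the exceptional divisor is the only non-klt place. \qed

\begin{say}[Projecting a divisor to affine space]{\ }\label{proj}

Let $\Delta=\frac cm\dv(g)$, with $\deg g=m$ and $c<a_0$. Assume that
$\Delta$ is not klt at $P$ and that $x_j(P)\neq0$. We set $x_j=1$ and let
$\Sigma\subset U_j$ be the preimage of $P$. By (\ref{mult.prop}), it
consists of isolated non-klt points.

Let $x_\ell$ have the least weight $b=a_\ell$ among the coordinates other
than $x_j$. For general constants $\lambda_k$ put
$$
t=x_\ell,\qquad y_k=x_k-\lambda_kx_\ell\quad(k\neq j,\ell).
$$
Give $t$ weight $b$ and $y_k$ weight $a_k$. As $b\le a_k$, the polynomials
$f$ and $g$ still have degrees at most $d$ and $m$. The weights of the
$y_k$ add up to
$$
B=d+I-b-a_j.
$$
Let $\pi:U_j\to\A^n$ be given by the $y_k$. Since the direction of
projection is general, the leading coefficient of $f$ as a polynomial in
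$t$ is constant. For the same reason, the line in this direction through
a point $p\in\Sigma$ is transversal to $U_j$ at $p$, and it meets the
codimension 2 subset $(f=g=0)\subset\A^{n+1}$ only in $p$.
In particular $\pi$ is injective on $\Sigma$.

Let $N(y)$ be the resultant of $f$ and $g$ with respect to $t$, and set
$\Gamma=\frac cm\dv(N)$. Up to a constant, $N(y)$ is the product of the
values of $g$ at the points of $\pi^{-1}(y)$. So at each $p\in\Sigma$ the
map $\pi$ is a local analytic isomorphism that takes $\Delta$ to $\Gamma$.

Let $e,e'$ be the degrees of $f,g$ in $t$. The coefficients of $t^i$ in $f$
and $g$ have degrees at most $d-ib$ and $m-ib$. Each term of the resultant
is a product of $e'$ coefficients of $f$ and $e$ coefficients of $g$ whose
indices $i$ add up to $ee'$. Therefore
$$
\deg N\le e'd+em-ee'b=\frac{dm-(d-eb)(m-e'b)}{b}\le\frac{dm}b.
$$
Thus (\ref{affine.prop}) applies to $\Gamma$, with $\delta=cd/b$ and with
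$Z$ supported on $\pi(\Sigma)$. It gives
$$
cd\ \geq\ b\,(d+I-b-a_j)\ \geq\ a_0(d+I-a_0-a_j).
\eqno{(\ref{proj}.1)}
$$
The difference of the last two terms is $(b-a_0)(B-a_0)$, and $B>a_0$.
So the second inequality is strict unless $b=a_0$.
\end{say}

We have proved the following, whether or not $X$ is Fano. When all the
weights are 1, it is the known sharp bound $\min\{1,n/d\}$ of
\cite{chel, dfem}.

\begin{cor}\label{lct.cor}
Let $D\equiv\OO_X(1)$ be an effective $\q$-divisor. At a point where
$x_j\neq0$, the log canonical threshold of $D$ is at least
$$
a_0\cdot\min\Bigl\{1,\ \frac{d+I-a_0-a_j}{d}\Bigr\}.\qed
$$
\end{cor}

\begin{cor}\label{alpha.cor}
If $X$ is Fano and $a_0\geq 2I$, then
$$
\frac{a_0+I}{3I}\le\alpha(X)\le\frac{a_0}{I}.
$$
In particular $\alpha(X)\geq 1$, and $X$ has a K\"ahler--Einstein metric.
\end{cor}

Proof. The divisor $(x_0=0)$ gives the upper bound. Let $P\in X$.
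By (\ref{setup}.1), every monomial of $f$ other than $x_{n+1}^2$ has at
least 3 factors. If each of these had 2 factors vanishing at $P$, then $V$
would be singular over $P$. Hence $d\geq 2r(P)+a_0$. Now (\ref{lct.cor})
and $d>3a_0$ give
$$
\alpha(X)\geq\frac{a_0}{2I}\Bigl(1-\frac{a_0-2I}{d}\Bigr)
\geq\frac{a_0+I}{3I}.
$$
A Fano orbifold with $\alpha(X)>\frac n{n+1}$ has a K\"ahler--Einstein
metric by \cite{dk}. \qed

\begin{cor}\label{vertex.cor}
Assume that $0<I<a_0$. Let $\Delta$ be a tiger, $P$ a non-klt point of
$\Delta$, and $r=r(P)$.
\begin{enumerate}
\item In suitable coordinates $P$ is a vertex $P_j$ with $a_j=r$, and
$$
(a_0-I)(d-a_0)\le a_0r.
$$
\item Suppose that equality holds, and that in every term $x_j^ex_i$ of the
linear part of $f$ at $P_j$ we have $a_i=a_0$. Then the coordinates can be
chosen so that, for some $\ell\neq j$ with $a_\ell=a_0$, we have
$\Delta=\frac I{a_0}(x_\ell=0)$ and $f|_{x_\ell=0}$ does not involve $x_j$.
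\end{enumerate}
\end{cor}

Proof. Apply (\ref{proj}) with $c=I$ and $a_j=r$. The inequality in (1) is
a rearrangement of (\ref{proj}.1). Furthermore,
$$
\delta-B=r-\tfrac1b(b-I)(d-b)<r.
$$
By (\ref{affine.prop}.1), polynomials of degree $<r$ separate the points of
$\pi(\Sigma)$. If $a_k<r$, then $x_k$ and $x_\ell$ vanish on $\Sigma$,
and so does $y_k$. Thus these polynomials are constant on $\pi(\Sigma)$,
and $\Sigma$ is a single point. It is fixed by $\mu_r$, so $r$ divides $a_k$
whenever $x_k(P)\neq0$. Subtracting suitable multiples of $x_j^{a_k/r}$
from these $x_k$, $k\neq j$, moves $P$ to $P_j$. This proves (1).

For (2), apply (\ref{proj}) again in the new coordinates. Equality in
(\ref{proj}.1) means that $b=a_0$ and $\delta=B$. Let $v$ and $y'_k$ be
given by (\ref{affine.prop}.2), and view $v$ as a valuation centered at
$0\in U_j$. It is the only non-klt place there, hence it is
$\mu_r$-invariant. We have
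$$
A(v)=B,\qquad v(x_\ell)\geq a_0,\qquad v(g)\geq Bm/I=dm/a_0.
$$
Write $y'_k$ as a polynomial in the $x_i$, and keep only the terms whose
degree is congruent to $a_k$ modulo $r$. By invariance the result still has
value at least $a_k$. Homogenize it with $x_j$ and use it as the new
coordinate $x_k$. After this, $v(x_k)\geq a_k$ for all $k\neq j$.

A linear change among the coordinates of weight $a_0$ other than $x_j$
preserves these inequalities. So we may assume that the linear part of
$f|_{x_j=1}$ is $x_\ell$. The $x_k$ with $k\neq j,\ell$ are then local
coordinates. By (\ref{tools}.2), $v$ is monomial in them, with weights
$a_k$. Thus $g$ is congruent modulo $f$ to a power series in these
coordinates of weighted order at least $dm/a_0$.

Substitute $x_i=z_i^{a_i}$ for all $i$. Then $f=g=0$ defines a complete
intersection of degree $dm$ in $\p^{n+1}$. Its multiplicity at the point
over $P_j$ is at least $a_0\cdot dm/a_0=dm$, by \cite[12.4]{fulton}.
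So all its components are cones with this point as vertex. Write
$f=\sum_e x_j^ef_e$, where the $f_e$ do not involve $x_j$. It follows that
every $f_e$ vanishes on the support of $\Delta$.

One of the $f_e$ is $x_\ell$, so $\Delta$ is supported on $T=(x_\ell=0)$.
By (\ref{mult.prop}) its coefficients are at most $I/a_0$. Hence
$\Delta\le\frac I{a_0}T$. The two sides are numerically equivalent, so they
are equal and $T$ is reduced. Consequently $f|_{x_\ell=0}$ divides every
$f_e|_{x_\ell=0}$, and so it does not involve $x_j$. \qed

\begin{say}[Proof of (\ref{main.thm})]{\ }\label{proof.main}

If $a_0\le I$, then $\frac I{a_0}(x_0=0)$ is a tiger.

From now on $a_0\geq\frac32I$. If $P$ is a non-klt point of a tiger, we
choose coordinates as in (\ref{vertex.cor}.1). Each term $x_j^ex_i$ of the
linear part of $f$ at $P=P_j$ then satisfies
$$
e\geq2\quad\mbox{and}\quad
er+(a_i-a_0)=d-a_0\le\frac{a_0}{a_0-I}\,r.
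\eqno{(\ref{proof.main}.1)}
$$
If $a_0>2I$, the right hand side is less than $2r$. So there is no tiger.

If a term with $e=2$ occurs, then the $n$ weights $a_k$ with $k\neq i,j$
add up to $r+I$. Each of them exceeds $I$ and $n\geq2$, so
$$
a_k<r\quad\mbox{for } k\neq i,j.
\eqno{(\ref{proof.main}.2)}
$$

Let $a_0=2I$. Then (\ref{proof.main}.1) forces $e=2$ and $a_i=a_0$, and
(\ref{vertex.cor}.2) applies. By (\ref{proof.main}.2), $r$ is strictly the
largest weight, so $j=n+1$. We may take $\ell=0$. Thus $f$ is quadratic in
$x_{n+1}$ with leading coefficient $x_0$, and the coefficient of $x_{n+1}$
is divisible by $x_0$. Completing the square gives
$f=x_0x_{n+1}^2+F(x_0,\dots,x_n)$. The tiger is $\frac12(x_0=0)$.
It is unique because the coefficient of $x_{n+1}^2$ is independent of the
coordinates, up to a scalar.

Conversely, suppose that $a_0=2I$ and that $f$ has this form. At $P_{n+1}$
the functions $x_1,\dots,x_n$ are local coordinates, and $(x_0=0)$ is
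defined by $F(0,x_1,\dots,x_n)$. This is weighted homogeneous of degree
$2(a_1+\dots+a_n)$. So the monomial valuation with weights $a_1,\dots,a_n$
is a non-klt place of $\frac12(x_0=0)$.

It remains to treat $\frac32I\le a_0<2I$. Suppose that $X$ has a tiger but
no hyperplane tiger. Among all non-klt points of all tigers, choose $P$
with $r=r(P)$ minimal. By (\ref{proof.main}.1), $d\le 3r+a_0$.
If all terms of the linear part had $e\geq3$, then (\ref{vertex.cor}.2)
would apply and give a hyperplane tiger. So some term has $e=2$, and after
a change of coordinates the linear part is $x_j^2x_i$. A monomial divisible
by $x_j^3$ and by two further factors other than $x_j$ has degree at least
$3r+2a_0>d$. Hence $f$ is now quadratic in $x_j$. Taking its leading
coefficient as a coordinate, we can write
$$
f=x^2h+x\,G(h,y)+F(h,y).
$$
Here $x=x_j$, the coordinate $h=x_i$ has weight $a$, and the remaining
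coordinates $y=(y_1,\dots,y_n)$ have weights $b_k<r$ with $\sum b_k=r+I$.

Set $T=(h=0)$, $G_0=G(0,y)$ and $F_0=F(0,y)$. The $y_k$ are local
coordinates at $P$, and there
$$
h=(\mbox{unit})\cdot(G_0+F_0),\qquad \deg G_0=r+a,\quad \deg F_0=2r+a.
\eqno{(\ref{proof.main}.3)}
$$
Let $w$ be the monomial valuation with $w(y_k)=b_k$.

By assumption $\frac IaT$ is klt. Subtract from our tiger the largest
possible multiple of $\frac IaT$, and rescale. We obtain a tiger
$\Delta=\frac Im\dv(g)$, with $\deg g=m$, which is still not klt at $P$ and
which omits an irreducible component $T_*$ of $T$. Its multiplicity at $P$
is at least 1, so
$$
w(g)\geq a_0m/I>m.
\eqno{(\ref{proof.main}.4)}
$$

The component $T_*$ corresponds to an irreducible factor of $xG_0+F_0$.
Suppose that this factor does not involve $x$, and let $\eta$ be a general
zero of it. The arc $x=1$, $h=0$, $y_k=\eta_ks^{b_k}$ lies in the chart.
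On it $g$ is a nonzero polynomial in $s$ of degree at most $m$, which
contradicts (\ref{proof.main}.4). So the factor involves $x$.
Thus $G_0\neq0$, the component $T_*$ has multiplicity 1 in $T$, and its cone
dominates the $y$-space.

The function field $\C(V)$ is a quadratic extension of $\C(h,y)$, with
Galois involution $\tau:x\mapsto-x-G/h$. For weighted homogeneous $\phi$ put
$$
u(\phi)=\bigl(w(\phi|_{x=1})-\deg\phi\bigr)/r.
$$
Taking the minimum over homogeneous components extends $u$ to a valuation
of $\C(V)$. By (\ref{proof.main}.3), its restriction to $\C(h,y)$ is the
order of vanishing along $(h=0)$. The same is true of
$\operatorname{ord}_{T_*}$. These two valuations are different, since
$u(x)=-1$. So $\tau$ interchanges them.

Put $g'=\tau g$. Then $u(g)>0$ by (\ref{proof.main}.4), and
$u(g')=\operatorname{ord}_{T_*}(g)=0$. The trace $g+g'$ lies in
$\C[h,h^{-1},y]$ and has no pole along $(h=0)$. Therefore $g'$ is again a
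polynomial of degree $m$, and $w(g')=m$. It follows that
$\Delta'=\frac Im\dv(g')$ has multiplicity at most $I/a_0<1$ at $P$.
So $\Delta'$ is klt at $P$.

The form $dh\wedge dy_1\wedge\dots\wedge dy_n/(2xh+G)$ generates $\omega_V$,
has weight $I$, and changes sign under $\tau$. Let $\omega$ be its
contraction with the Euler vector field. Then $\omega^{\otimes m}/g^I$ is a
rational pluricanonical form on $X$ with divisor $-m\Delta$. Up to sign,
$\tau$ takes it to the corresponding form for $\Delta'$. Hence the
birational involution $\tau$ of $X$ takes non-klt places of $\Delta$ to
non-klt places of $\Delta'$.

Let $v$ be a non-klt place of $\Delta$ centered at $P$. We conclude that
$\Delta'$ is a tiger, and by (\ref{mult.prop}) the center of $\tau v$ is a
point $P'\neq P$. Extend $v$ to the chart, and choose $k$ minimizing
$v(y_k)/b_k$. By (\ref{proof.main}.3), $v(h)\geq(r+a)v(y_k)/b_k$.
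So the rational function $y_k^a/h^{b_k}$ has negative value under $v$.
It is $\tau$-invariant, so the same holds under $\tau v$. As this function
is regular outside $T$, we get $h(P')=0$. Since $P'\neq P$, one of
$y_1,\dots,y_n$ is nonzero at $P'$. Thus $r(P')<r$, contrary to the choice
of $P$. \qed
\end{say}

\begin{thebibliography}{99}

\bibitem{araujo} C.~Araujo, \emph{K\"ahler--Einstein metrics for some
quasi-smooth log del Pezzo surfaces}, Trans. Amer. Math. Soc.
\textbf{354} (2002).

\bibitem{chel} I.~Cheltsov, \emph{Log canonical thresholds on
hypersurfaces}, Sb. Math. \textbf{192} (2001).

\bibitem{cp} I.~Cheltsov and J.~Park, \emph{Global log canonical thresholds
and generalized Eckardt points}, Sb. Math. \textbf{193} (2002).

\bibitem{cps} I.~Cheltsov, J.~Park and C.~Shramov, \emph{Exceptional
del Pezzo hypersurfaces}, J. Geom. Anal. \textbf{20} (2010), 787--816.

\bibitem{cps2} I.~Cheltsov, J.~Park and C.~Shramov, \emph{Delta invariants
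of singular del Pezzo surfaces}, arXiv:1809.09221.

\bibitem{cpw} I.~Cheltsov, J.~Park and J.~Won, \emph{Affine cones over
smooth cubic surfaces}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{zoo} I.~Cheltsov and C.~Shramov, \emph{Del Pezzo zoo},
Exp. Math. \textbf{22} (2013), 313--326.

\bibitem{cpr} A.~Corti, A.~Pukhlikov and M.~Reid, \emph{Fano 3-fold
hypersurfaces}, in: Explicit birational geometry of 3-folds,
Cambridge Univ. Press, 2000.

\bibitem{dfem} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for
log canonical thresholds with applications to birational rigidity},
Math. Res. Lett. \textbf{10} (2003).

\bibitem{dk} J.-P.~Demailly and J.~Koll\'ar, \emph{Semi-continuity of
complex singularity exponents and K\"ahler--Einstein metrics on Fano
orbifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001).

\bibitem{elw} L.~Esser, J.~Liu and C.~Wang, \emph{Exceptional Fano varieties
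with small minimal log discrepancy}, arXiv:2406.03570.

\bibitem{fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed.,
Springer, 1998.

\bibitem{jk1} J.~M.~Johnson and J.~Koll\'ar, \emph{K\"ahler--Einstein
metrics on log del Pezzo surfaces in weighted projective 3-spaces},
Ann. Inst. Fourier \textbf{51} (2001).

\bibitem{jk2} J.~M.~Johnson and J.~Koll\'ar, \emph{Fano hypersurfaces in
weighted projective 4-spaces}, Exp. Math. \textbf{10} (2001).

\bibitem{keel-mc} S.~Keel and J.~McKernan, \emph{Rational curves on
quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999).

\bibitem{kmbook} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem{numcl} \emph{Numerical classification and K-stability of weighted
del Pezzo surfaces}, arXiv:2612.16086.

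\bibitem{pukh} A.~Pukhlikov, \emph{Birational automorphisms of Fano
hypersurfaces}, Invent. Math. \textbf{134} (1998).

\bibitem{st} T.~Sano and L.~Tasin, \emph{On K-stability of Fano weighted
hypersurfaces}, arXiv:2111.15209.

\bibitem{totaro} B.~Totaro, \emph{Klt varieties of conjecturally minimal
volume}, arXiv:2210.11354.

\end{thebibliography}

\end{document}
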